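# The bifurcation diagram and the canard explosion at a corner of a slow–fast Liénard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts and Glendinning classified the onset of oscillations at a corner of the critical curve of a nonlinear piecewise-smooth van der Pol system. We determine the whole bifurcation diagram. If the jump in slope at the corner is bounded below, there are at most two limit cycles, and we give their exact number for each parameter value. We also locate the canard explosion and prove that its relative width is exponentially small. The estimates are uniform up to the threshold of super-explosion, where the explosion parameter vanishes according to a universal exponential law.

## 1. Introduction

Consider
$$\dot x=F(x)-y,\qquad \dot y=\varepsilon(x-\lambda),\tag{1}$$
where $F$ is continuous, with a corner minimum at $0$ and a maximum at $1$. Rescaling $(x,y,\lambda)$ puts the maximum at $1$ without changing slopes. Write
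$$f=F',\quad a=f(0+),\quad b=-f(0-),\quad \kappa_\pm=f'(0\pm),\quad \alpha=a/\sqrt\varepsilon,\quad \beta=b/\sqrt\varepsilon .$$

### Known results

The main theorem of Roberts and Glendinning [1] gives a stable periodic orbit for $0<\lambda<1$. The bifurcation at $\lambda=0$ is Hopf-like if $a<2\sqrt\varepsilon$. If $a>2\sqrt\varepsilon$ it is a *super-explosion*, an immediate jump to a relaxation oscillation, and it is subcritical when $b<2\sqrt\varepsilon$. Roberts [2] extended this classification to more general slow equations. These theorems do not count the cycles or give the position or width of the explosion at the corner.

For fixed $\varepsilon$, the small Hopf-like cycle is locally unique [3,4]. Explosions and super-explosions of piecewise *linear* systems are analysed in [5], and their folds of canard cycles in [6].

At a *smooth* fold, the position and width of the explosion are classical [7,8]. There the number of canard cycles is governed by the zeros of a slow divergence integral and can exceed two [9]. Upper bounds therefore require further restrictions, as in the recent bound for slow–fast quintic systems [10].

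### Hypotheses

Since the slopes are compared with $\sqrt\varepsilon$, we work uniformly over a family $\mathcal F$ of continuous functions with $F(0)=0$. Each $F$ is $C^3$ on $(-\infty,0]$, $[0,1]$ and $[1,\infty)$. The derivatives of order at most three are bounded on bounded sets, uniformly over $\mathcal F$. For some $c_0>0$ we assume
$$f>0\text{ on }(0,1),\qquad f<0\text{ off }[0,1],\qquad |f(x)|\ge c_0\min\{1,|x|,|x-1|\}.\tag{H}$$
The maximum may be a nondegenerate fold or a second corner. An example is $f=-b+2x$ for $x<0$ and $f=(a+x)(1-x)$ for $x>0$, with $0\le a,b\le1$.

Fix $\delta\in(0,1/4]$ and $c_1>0$. The theorems hold for all $F\in\mathcal F$, $\lambda\le1-\delta$ and $0<\varepsilon<\varepsilon_0$. The number $\varepsilon_0$ and all constants depend only on $\mathcal F,\delta,c_1$. In particular, $a$ and $b$ may depend arbitrarily on $\varepsilon$.

A *cycle* is a periodic orbit, and $[q,p]$ denotes its $x$-range. It is a *$\delta$-canard* if $F(p)\ge\delta$. This includes canards without head ($p\le1$) and with head ($p>1$). The remaining cycles are small or of relaxation size.

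### New results

**Theorem A (exact count).** *Suppose $a+b\ge c_1$.*

1. *For $0<\lambda\le1-\delta$ there is exactly one cycle. It is hyperbolic and attracting, and $p(\lambda)$ is continuous and strictly increasing. If $a<2\sqrt\varepsilon$, then $p(\lambda)\to0$ as $\lambda\downarrow0$. If $a\ge2\sqrt\varepsilon$, then $p>1$ and $|F(p)|\le C\sqrt\varepsilon$.*
2. *If $b\ge2\sqrt\varepsilon$, there is no cycle for $\lambda\le0$.*
3. *If $b<2\sqrt\varepsilon$, there is $\lambda_*<0$ such that there is no cycle for $\lambda<\lambda_*$, exactly one (double) cycle at $\lambda_*$, and exactly two for $\lambda_*<\lambda<0$. These two are hyperbolic, the inner repelling and the outer attracting. At $\lambda=0$ there is exactly one cycle, hyperbolic and attracting.*

No condition on a slow divergence integral is needed. If the slope also jumps by at least $c_1$ at $x=1$, the symmetry $x\mapsto1-x$ gives the diagram for all real $\lambda$.

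To locate the canards, let $W(X;\alpha,\nu)$ be the unique bounded solution on $X\ge0$ of
$$W'=(\alpha+X)\sqrt{2W_+}-X+\nu,\qquad W_+=\max(W,0),\tag{2}$$
and put $R(\alpha,\nu)=W(0;\alpha,\nu)$. By Lemma 9, $R(\alpha,\cdot)$ is strictly decreasing and has a unique zero $\Lambda(\alpha)$. This zero is positive exactly when $\alpha<2$.

**Theorem B (position and width).** *If $\min(a,b)\ge2\sqrt\varepsilon$, there are no $\delta$-canards. Suppose $\min(a,b)<2\sqrt\varepsilon$, and let $E$ be the set of $\lambda$ for which a $\delta$-canard exists.*

1. *Every $p>0$ with $F(p)\ge\delta$ is the right endpoint of a cycle for some $\lambda\in E$.*
2. *If $a+b\ge c_1$, then all $\lambda,\lambda'\in E$ satisfy $|\lambda/\lambda'-1|\le e^{-c/\varepsilon}$, and*
$$\lambda=\bigl(1+O(\sqrt\varepsilon)\bigr)\cdot\begin{cases}\ \ \sqrt\varepsilon\,\Lambda(\alpha)/\kappa_+,&a<2\sqrt\varepsilon,\\ -\sqrt\varepsilon\,\Lambda(\beta)/\kappa_-,&b<2\sqrt\varepsilon.\end{cases}$$
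*In the second case both statements hold on $E\cup\{\lambda_*\}$.*
3. *There is $c_2=c_2(\mathcal F)>0$ with the following property. If $a,b\le c_2$, then $\operatorname{diam}E\le e^{-c/\varepsilon}$ and $\lambda=\sqrt\varepsilon\,\ell+O(\varepsilon)$ on $E$, where $\ell$ is the unique solution of*
$$\kappa_+^{-2}R(\alpha,\kappa_+\ell)=\kappa_-^{-2}R(\beta,-\kappa_-\ell).$$

With $c_1=c_2$, parts 2 and 3 cover all slopes.

**Theorem C (from explosion to super-explosion).** *There is a universal constant $K_*>0$ such that*
$$\Lambda(\alpha)\sim K_*\exp\Bigl(-\frac{\pi\alpha}{\sqrt{4-\alpha^2}}\Bigr)\qquad(\alpha\uparrow2).$$

The errors in Theorem B(2) are relative. Hence, when $a+b\ge c_1$, the explosion occurs at
$$\lambda\sim \frac{K_*\sqrt\varepsilon}{\kappa_+}\exp\Bigl(-\frac{\pi a}{\sqrt{4\varepsilon-a^2}}\Bigr)$$
as $\varepsilon\to0$ and $a/\sqrt\varepsilon\uparrow2$, at any relative rate.

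We assume more regularity and nondegeneracy than [1], and we do not treat the general slow equations of [2]. We make no claim about the number of cycles when both slopes tend to zero, a regime that contains the smooth problem.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line, and $e^{-c/\varepsilon}$ absorbs powers of $\varepsilon$. Put
$$u=x-\lambda,\qquad v=F(x)-y,\qquad r=(v^2+\varepsilon u^2)^{1/2}.$$
Then
$$\dot x=v,\quad \dot v=fv-\varepsilon u,\quad \tfrac{d}{dt}r^2=2fv^2,\quad |dr/dx|\le|f|,\quad dy/dx=\varepsilon u/v.$$
Points are written in the coordinates $(x,v)$. A cycle has $q<\lambda<p$. It consists of an *upper arc* $v=V(x)>0$ and a *lower arc* $v=-U(x)<0$, where
$$V'=f-\varepsilon u/V,\qquad -U'=f+\varepsilon u/U.\tag{3}$$

The *mirror* map $(x,t,\lambda)\mapsto(-x,-t,-\lambda)$ fixes $v$ and replaces $f(x)$ by $-f(-x)$. It exchanges $(a,\kappa_+)$ with $(b,\kappa_-)$ and reverses stability.

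From (H) and the bounds on $f'$,
$$f\ge c(a+x)\ \text{ on }(0,1-\delta/2],\qquad -f\ge c\min(1,b+|x|)\ \text{ for }x<0.\tag{4}$$
Also $c_0x\le a+\kappa_+x+Cx^2$ for small $x>0$. Taking $x=\sqrt{c_2}$ with $c_2$ small shows that $f'\ge c$ on $(0,c_2]$ if $a\le c_2$. Likewise $f'\ge c$ on $[-c_2,0)$ if $b\le c_2$.

We use three elementary facts.

**(F1)** Let $M\le5$. The set $\{0<x\le1-\delta/2:f<M\sqrt\varepsilon\}$ is empty if $a\ge M\sqrt\varepsilon$. Otherwise it is an interval of length $O(\sqrt\varepsilon)$ with endpoint $0$. The same holds for $\{x<0:|f|<M\sqrt\varepsilon\}$ and $b$. This follows from (4) and the monotonicity just shown.

**(F2)** Over a bounded $x$-interval, $y$ changes by $O(\sqrt\varepsilon)$ on the parts of an arc where $|v|\ge\sqrt\varepsilon$.

**(F3)** Let $\lambda=0$. If $b<2\sqrt\varepsilon$, no upper arc tends to the origin from the left, because the left linearization has nonreal eigenvalues. If $a<2\sqrt\varepsilon$, the mirror statement holds.

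**Lemma 1 (barriers).** *Let $V$ be a positive solution of (3).*

*(a) Suppose $\lambda\le2$ and $V(x_0)\le M\varepsilon$ for some $x_0<0$, the value $0$ being allowed. Let $\sqrt\varepsilon\le\eta\le1$. To the right of $x_0$,*
$$V\le C\varepsilon(1+|x|+\lambda_+/\eta)\ \ (x\le-\eta),\qquad V\le C\bigl(\varepsilon(1+|x|)+\sqrt\varepsilon\lambda_+\bigr)\ \ (x\le0).$$

*(b) Let $\mu>0$. Where $f\ge\mu+\varepsilon/\mu$, the inequality $V>\mu u$ persists to the right, and $V\le\mu u$ persists to the left. Where $-f\ge\mu+\varepsilon/\mu$, the inequality $V\le-\mu u$ persists to the right.*

*(c) Let $u_1=x_1-\lambda>0$ and $M>0$. If $V$ exists and $f\le M$ on $[x_1,x_1+\varepsilon u_1/(2M^2)]$, then $V(x_1)>\varepsilon u_1/(2M)$.*

*Proof.* (a) Let $B=K\varepsilon(1+|x|+\lambda_+/\eta)$ with $K=\max(2/c_0,M+1)$, and let $m=\min(1,|x|)$. For $x\le-\eta$ we have $\varepsilon(\lambda-x)/B\le m/K$. So $V=B$ implies $V'\le-c_0m/2<B'$, which gives the first bound. For the second, take $\eta=\sqrt\varepsilon$ and integrate $(V^2)'\le2\varepsilon(\lambda_++\sqrt\varepsilon)$ over the part of the arc in $[-\sqrt\varepsilon,0]$.

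(b) Use the identity $(V-\mu u)'=f-\mu-\varepsilon/\mu+\varepsilon(V-\mu u)/(\mu V)$ and its mirror image.

(c) Otherwise $V'\le-M$ from $x_1$ on, and $V$ vanishes in the stated interval. ∎

**Lemma 2 (global bounds).**

*(a) Let $-1\le\lambda\le2$. Upper arcs starting on $v=0$ stay in $x\le C$, and lower arcs starting there stay in $x\ge-C$. If $\lambda\le1$ and such an upper arc ends at $p>1$, then $F(p)\ge-C\sqrt\varepsilon$.*

*(b) Fix $\eta\in(0,\delta]$ and let $-1\le\lambda\le1-\delta$. A lower arc from $(p,0)$ with $\lambda_++\eta\le p\le C$ has $U\ge c$ on $[-c,\lambda_+]$. It spends time $O(\varepsilon^{-1/2})$ in $0\le x\le1$.*

*(c) Every cycle with $\lambda\le1-\delta$ satisfies*
$$\lambda\ge-C\sqrt\varepsilon,\qquad -C\le q<0<p\le C,\qquad |v|\le C,\qquad \varepsilon\oint|u|\,dt\le C.$$

*Proof.* (a) Let an upper arc start at $(q,0)$ and reach $x_0=\max(q,0)$. Lemma 1(a) gives $V(x_0)\le C\sqrt\varepsilon$, so $r\le C$ on $[x_0,2]$. For $x\ge2$, $y$ increases and $y\le F(x)$. Since $F\to-\infty$, this bounds $x$. The symmetry $(x,v,\lambda)\mapsto(1-x,-v,1-\lambda)$ preserves (H) and gives the bound for lower arcs.

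On $[x_0,1]$ we have $y\ge-\sqrt\varepsilon$ wherever $V<\sqrt\varepsilon$. So $y\ge-C\sqrt\varepsilon$ at $x=1$, by (F2). If $\lambda\le1$, then $y$ increases from there to $F(p)$.

(b) Put $p_1=\min(p,1)$. On $[\lambda_+,p_1]$ we have $-U'\ge f$, so $U(\lambda_+)\ge c$. Since $U=y-F$, (F2) extends this bound to $[-c,\lambda_+]$. On $[\lambda_+,p_1]$, $r$ increases with time, so $U^2\ge\varepsilon((p_1-\lambda)^2-u^2)$. Integrating $dx/U$ gives the time bound.

(c) Since $\oint fv^2dt=0$, the function $f$ changes sign on $(q,p)$. So $p>0$, and either $q<0$ or $p>1$. If $\lambda<0$, then $r$ decreases along the upper arc over $[\lambda,0]$. Hence $\sqrt\varepsilon|\lambda|\le V(\lambda)\le C\varepsilon(1+|\lambda|)$, and $\lambda\ge-C\sqrt\varepsilon$.

Now (a) bounds $q$ and $p$, and $|dr/dx|\le|f|$ bounds $v$. By (b), $p>1$ also implies $q<0$. Finally, $\varepsilon\oint|u|\,dt=2(U(\lambda)+V(\lambda))$. ∎

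For a cycle with $p>1$, Lemmas 1(a) and 2(b) give $q\le-c$ and
$$\int_{\text{upper arc over }[q,q/2]}f\,dt\le-\frac c\varepsilon,\qquad \int_{\text{any subarc of the lower arc}}f\,dt\le\frac C{\sqrt\varepsilon}.\tag{5}$$

**Lemma 3 (fast passage).** *Let $-1\le\lambda\le1-\delta$ and $0\le x_1\le1/2$. Let $V$ be an upper arc ending at $p\le C$. Suppose $V(x_1)>\sqrt\varepsilon(x_1-\lambda)_+$, and $f\ge2\sqrt\varepsilon$ on $(\max(x_1,\lambda),1-\delta/2]$. Then:*

- *$V>\sqrt\varepsilon u$ and $V'\ge f/2$ on $[x_1,1-\delta/2]$;*
- *$V\ge c$ on $[1-\delta/2,1+c]$;*
- *$F(p)\le F(x_1)+C\sqrt\varepsilon$.*

*Proof.* Lemma 1(b) gives $V>\sqrt\varepsilon u$. So $V'\ge f-\sqrt\varepsilon$ where $u>0$, and $V'\ge f$ where $u\le0$. Hence $V(1-\delta/2)\ge c$, and (F2) gives the second claim. Up to the first point $x_2>1$ with $V=\sqrt\varepsilon$, we have $dy/dx\le C\sqrt\varepsilon$. Thus $F(p)\le F(x_2)=y(x_2)+\sqrt\varepsilon\le F(x_1)+C\sqrt\varepsilon$. ∎

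**Lemma 4 (dichotomy).** *Fix $\eta\in(0,1/4]$. A cycle with $\lambda=O(\sqrt\varepsilon)$ and $p>2\eta$ satisfies one of the following.*

- *Fast case: $V\ge c_\eta$ on $[2\eta,1]$, and Lemma 3 applies with $x_1=2\eta$.*
- *Slow case: $V\le C_\eta\varepsilon$ on $[0,\eta]$. If also $a\ge c_1/2$ and $\lambda<0$, then $V\le C_\eta\varepsilon u$ there.*

*Proof.* Let $\mu=2\varepsilon/(c_0\eta)$. If $V>\mu u$ at $\eta$, this persists on $[\eta,2\eta]$, where then $V'\ge c_0\eta/2$. So $V(2\eta)\ge c_0\eta^2/2$, which gives the fast case. Otherwise $V(\eta)\le C_\eta\varepsilon$. The slow case then follows from the mirror image of Lemma 1(a), and from Lemma 1(b) with slope $C_\eta\varepsilon$. ∎

## 3. Multipliers

Let $\Pi(p,\lambda)$ be the return map of $\{v=0,\ x>\lambda\}$. Orbits meet the lines $x=0,1$ at isolated times, so the variational equations hold and $\Pi$ is $C^1$. It is $C^2$ near an orbit that crosses these lines transversally. The multiplier of a cycle is $e^D$, where
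$$D=\oint f\,dt.$$

**Lemma 5.** *If $\lambda\ge0$ and $f(\lambda+)\ge5\sqrt\varepsilon$, every cycle has $D<0$.*

*Proof.* By (F1), Lemma 3 applies with $x_1=0$, and in fact $V'\ge\frac45f$ on $[0,1-\delta/2]$. Let $r_0$ be the value of $r$ at $(0,V(0))$.

Follow the orbit from this point for one unit of time, stopping earlier if it reaches $1-\delta/2$. Either $x$ has reached $\lambda/2$, or $\dot v\ge\varepsilon\lambda/2$ throughout. Since $v$ increases, in both cases we end with
$$v\ge\max(V(0),\varepsilon\lambda/2)\ge\sqrt\varepsilon\,r_0/3.$$
Integrating $f/V\le\frac54V'/V$, we find that the upper arc over $[0,1]$ contributes at most
$$\tfrac54\log(1/r_0)+C\log(1/\varepsilon)\tag{6}$$
to $D$.

On the upper arc in $x<0$ put $s=V/(\sqrt\varepsilon|u|)$. Then
$$\dot s=\sqrt\varepsilon(1+s^2)+fs,\qquad \tfrac d{dt}\log r=\frac{fs^2}{1+s^2}.$$
By (F1) and Lemma 1(b), $s\le1$ wherever $|f|\ge2\sqrt\varepsilon$. On the rest of the arc $\dot s\ge\sqrt\varepsilon(s-1)^2$. So the part with $s\ge2$ takes time at most $\varepsilon^{-1/2}$ and has $\int|f|\,dt\le2$. Where $s\le2$, we have $\frac d{dt}\log r\ge\frac45f$.

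Since $r\ge c\sqrt\varepsilon$ at $x=q/2$, the upper arc over $[q/2,0]$ contributes at most $\frac54\log r_0+C\log(1/\varepsilon)$. Adding (5) and (6) gives $D\le-c/\varepsilon+C/\sqrt\varepsilon<0$. ∎

The next lemma shows that a steep side of the corner dominates a flat side by a logarithmic factor. This is why no slow divergence condition appears.

**Lemma 6.** *Consider a cycle with $0<\lambda\le C\sqrt\varepsilon$. Put $U_0=U(0)$ and $L=\log(1+U_0/|\lambda|)$.*

*(a) If $-f\ge c$ on $[q,0)$, then $V\le C\varepsilon|u|$ on $[q,0]$, and $\int_{x<0}|f|\,dt\ge cL/\varepsilon$.*

*(b) If $a\le C\sqrt\varepsilon$ and $V(0)\le|\lambda|$, then*
$$\int_{0<x<1}f\,dt\le\frac{CL}{\varepsilon\log(1/\varepsilon)}.$$

*The mirror statements hold for $\lambda<0$. In the mirror of (b), the integral of $|f|$ is taken over the whole part $x<0$.*

*Proof.* (a) The bound on $V$ is Lemma 1(b). In $x<0$ we therefore have $c|x|\le F(x)=y+v\le y+C\varepsilon|u|$. Thus $|u|\le C(\lambda+y)$ while $y\ge0$. Now $y$ falls from $U_0$ to a negative value at rate $\varepsilon|u|$, and this takes time at least $cL/\varepsilon$.

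(b) Let $h=U(\lambda)+V(\lambda)$, the length of the $y$-range of the cycle. We first show
$$h\le C(U_0+\sqrt\varepsilon\lambda),\qquad \lambda\le Cf(\lambda)\le C'L.\tag{7}$$
The inequality $\lambda\le Cf(\lambda)$ is (4). If $p>1$, the others are immediate from $U_0\ge c$. Otherwise $f>0$ on $(0,p)$, so in $x>0$ the quantity $r$ increases from at least $\sqrt\varepsilon\lambda$ to $(U_0^2+\varepsilon\lambda^2)^{1/2}$. This bounds $h$. It also gives
$$U_0^2\ge2\int_{\lambda/2}^{\lambda}fV\,dx\ge cf(\lambda)\sqrt\varepsilon\lambda^2\ge cf(\lambda)^2\lambda^2,$$
which proves (7).

Next we bound the time $T$ spent in $0<x<1$, in three pieces.

- The lower arc takes time $O(\varepsilon^{-1/2})$. For $p>1$ this is Lemma 2(b). Otherwise use $U^2\ge\varepsilon((p-\lambda)^2-u^2)$ and $p-\lambda\ge\lambda$, both consequences of the monotonicity of $r$.
- The upper arc over $[0,3\lambda/2]$ takes time $O(\varepsilon^{-1/2})$, since $V^2\ge\varepsilon(\lambda^2-u^2)$.
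- On the rest of the upper arc put $Y=y-\min y$. From $|dr/dx|\le|f|$ we get $V(\lambda)\le C\lambda$. So $Y\le F(x)-F(\lambda)+V(\lambda)\le Cu$, and $\dot Y\ge c\varepsilon(\lambda+Y)$. This piece takes time at most $C\varepsilon^{-1}\log(1+h/\lambda)$.

By (7), $T\le C(L+\sqrt\varepsilon)/\varepsilon$. Since $f\le f(\lambda)+Cu_+$ and $\varepsilon\oint u_+dt=h$,
$$\int_{0<x<1}f\,dt\le f(\lambda)T+Ch/\varepsilon\le C(\sqrt\varepsilon L+U_0)/\varepsilon.$$
Finally, $U_0\le C$, $\lambda\le C\sqrt\varepsilon$ and concavity of the logarithm give $U_0\le CL/\log(1/\varepsilon)$.

In the mirror situation the reflected $f$ is positive on the whole right part of the cycle. The argument given for $f>0$ on $(0,p)$ then applies to all of that part. ∎

**Lemma 7.** *At a cycle with $D\le0$ we have $\partial_\lambda\Pi>0$.*

*Proof.* Start at $(p,0)$ and let $(\xi,\zeta)=\partial_\lambda(x,y)$. The function $J=\varepsilon u\xi-v\zeta$ satisfies $\dot J=fJ+\varepsilon v$ and $J(0)=0$. Let $\omega=\exp(-\int_0^tf\,dt)$, with values $\omega_+(x)$ on the upper arc and $\omega_-(x)$ on the lower arc. Then
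$$(p-\lambda)\,\partial_\lambda\Pi=e^D\int_q^p(\omega_+-\omega_-)\,dx.$$

If $p>1$, (5) gives $\omega_-\le\omega_-(q)e^{C/\sqrt\varepsilon}$ everywhere and $\omega_+\ge\omega_-(q)e^{c/\varepsilon}$ on $[q/2,0]$. So the integral is positive.

If $p\le1$, the function $\log(\omega_-/\omega_+)=\int_q^xf\,(1/U+1/V)\,dx$ first decreases from $0$ and then increases to $D\le0$. So $\omega_+>\omega_-$ on $(q,p)$. ∎

## 4. Folds of cycles and the proof of Theorem A

**Lemma 8.** *Let $a\ge c_1/2$, $b<2\sqrt\varepsilon$ and $\lambda<0$. Every cycle with $p\le1/2$ has $D>0$. Every cycle with $D=0$ has $p>1$ and $\partial_p^2\Pi<0$, and satisfies $V\le C\varepsilon|\lambda|$ on $[0,c|\lambda|]$.*

*Proof.* For $p\le1/2$ the mirror images of Lemma 6(a) and (b) give $D>0$.

Let $p>1/2$, and apply Lemma 4 with a small $\eta$ to be fixed below. In the slow case, the upper arc over $[0,\eta]$ contributes at least $c_\eta\varepsilon^{-1}\log(1+\eta/|\lambda|)\ge c_\eta'L/\varepsilon$ to $D$. Here $L\ge c\log(1/\varepsilon)$, by Lemma 2(b). The part $x>1$ contributes $O(1/\varepsilon)$ by Lemma 2(c), and the part $x<0$ contributes $o(L/\varepsilon)$ by Lemma 6(b). So $D>0$.

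A cycle with $D=0$ is therefore in the fast case. In the rest of the proof, only subscripted constants depend on $\eta$ until $\eta$ is fixed.

*Variational formulas.* Parametrize nearby orbits by the value $s>0$ of $v$ at $x=1$. Let $\pi(s)$ be the return map of this section, and $D(s)$ the integral of $f$ over one return. Then $\pi'=(s/\pi)e^{D(s)}$, so $\pi''=D'$ at our cycle. Since $\pi$ and $\Pi$ are conjugate by an increasing $C^2$ map and the multiplier is $1$, it suffices to prove $D'<0$.

Now put $(\xi,\zeta)=\partial_s(x,y)$, $J=\varepsilon u\xi-v\zeta$ and $\psi=f/u$. Then $\dot J=fJ$. At fixed $x$ we have $\partial_sv=J/v$, so initially $J=V(1)\in[c,C]$. For an arc between fixed vertical lines,
$$\partial_s\int f\,dt=-\int\frac{fJ}{v^2}\,dt\qquad\text{if }v\ne0\text{ on the arc},\tag{8}$$
$$\partial_s\int f\,dt=\frac1\varepsilon\int\psi'J\,dt-\Bigl[\frac{\psi J}{\varepsilon v}\Bigr]\qquad\text{if }u\ne0\text{ and }f\text{ is }C^1\text{ on the arc}.\tag{9}$$
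Formula (8) comes from differentiating $\int f\,dx/v$. For (9), the left side equals $\int f'\xi\,dt-[f\xi/v]$, and $\frac d{dt}(\psi\zeta)=\varepsilon f'\xi-\psi'J$. The quotient $\psi$ is the one used in Zhang's uniqueness theorem [11].

We follow the cycle once around.

*Step 1: the part $x\ge1$.* Here $J$ decreases. By Lemma 3, the orbit reaches $x=1+c$ in time $O(1)$, with $v\ge c$. It then stays in $x\ge1+c$ for time at least $c/\varepsilon$, because $y$ must increase by at least $c$. The total time is $O(1/\varepsilon)$. Hence $\int J\,dt\le C$, and $J\le e^{-c/\varepsilon}$ at the exit. The boundary contribution in (9) is nonpositive, because $\psi(1+)\le0$. So this part contributes at most $C/\varepsilon$ to $D'$.

*Step 2: the lower arc over $[0,1]$.* Its contribution is negative, by (8). By (5), $J\le e^{-c/\varepsilon}$ at its end, and hence throughout $x\le0$.

*Step 3: the part $x\le0$.* Fix $d>0$ so small that $U\ge c$ and $f'\ge c$ on $[-4d,0)$. By Lemma 1(a) and the mirror of Lemma 1(c), $c\varepsilon\le V\le C\varepsilon$ on $[-3d,-d]$. By (8) and (9), the lower arc over $[-d,0]$ and the part $x\le-d$ contribute $O(e^{-c/\varepsilon})$.

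On the upper arc put $Q=V^2-fuV+\varepsilon u^2$. Direct differentiation gives
$$\Bigl(\frac QJ\Bigr)'=-\frac{f'uV}{J},\qquad \Bigl(\frac{Jfu}{QV}\Bigr)'=\frac{fJ}{V^3}+\frac{Jf'ur^2}{Q^2V}.\tag{10}$$
So $Q/J$ increases on $[-3d,\lambda]$. On $[-2d,-d]$ we have $J\le e^{-c/\varepsilon}J(-3d)$. Therefore, on $[-d,\lambda]$,
$$\frac QJ\ge\frac{-C+c\varepsilon e^{c/\varepsilon}}{J(-3d)}\ge e^{c'/\varepsilon}.$$
Since $f'u\le0$ there, (8) and (10) bound the contribution of $[-d,\lambda]$ above by the value of $Jfu/(QV)$ at $-d$. This is $O(e^{-c/\varepsilon})$.

At $x=\lambda$ we have $Q=V^2$, so $J/V^2\le e^{-c/\varepsilon}$ there. On $[\lambda,0]$ both $J$ and $V$ decrease. Lemma 1(c) gives $V(0)\ge c\varepsilon|\lambda|$, and then $|dr/dx|\le|f|$ gives $V(\lambda)\le CV(0)/\varepsilon$. Hence
$$J/V^2\le e^{-c/\varepsilon}\quad\text{on }[\lambda,0].\tag{11}$$
This interval contributes at most $Ce^{-c/\varepsilon}|\lambda|/V(0)$, which is again exponentially small.

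*Step 4: the upper arc over $[0,1]$.* Put $Z=J/V$, so that $Z'=\varepsilon uZ/V^2>0$. Since $D=0$, we have $Z(1)=1$. In the fast case $Z(2\eta)\ge e^{-C_\eta\varepsilon}\ge1/2$, while $Z(0)\le1/4$ by (11). Also $\psi\ge c/\eta$ on $(0,2\eta]$. The contribution is therefore
$$-\frac1\varepsilon\int_0^1\psi Z'\,dx\le-\frac{c}{\eta\varepsilon}.$$

Altogether $D'\le(C-c/\eta)/\varepsilon$. Fix $\eta$ so small that this is negative.

*The bound near $0$.* Choose $\mu=C\varepsilon$ with $f\ge4\varepsilon/\mu$ on $(0,1/2]$. We have
$$\bigl(\log(J/V^2)\bigr)'=(2\varepsilon u/V-f)/V.$$
This is negative where $V>\mu u$. It is at most $C/(\varepsilon u)$ on all of $[0,1/2]$, because $V\ge c\varepsilon u$ by Lemma 1(c). By (11) and Step 4, $\log(J/V^2)$ gains at least $c/\varepsilon$ on $[0,1/2]$. By Lemma 1(b), the subset of $[0,1/2]$ where $V\le\mu u$ is thus an interval $[0,x_1]$ with $\log(1+x_1/|\lambda|)\ge c$. ∎

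**Proof of Theorem A.** All cycles surround the only equilibrium, so they are nested. By the Poincaré–Bendixson theorem, between two cycles with $D<0$ lies one with $D\ge0$. The same holds with the signs reversed.

*Part 2.* If $b\ge2\sqrt\varepsilon$ and $\lambda\le0$, then (F1) and Lemma 1(b) give $V\le\sqrt\varepsilon(\lambda-x)$ on $[q,\lambda]$. This contradicts $V(\lambda)>0$. This argument does not use $a+b\ge c_1$.

*Part 1.* The equilibrium is a source, and orbits starting on $v=0$ are bounded in forward time by Lemma 2(a). So a cycle exists. If $f(\lambda)\ge5\sqrt\varepsilon$, Lemma 5 gives $D<0$. Otherwise $a+\lambda=O(\sqrt\varepsilon)$ and $b\ge c_1/2$, and Lemma 6 gives $D<0$. Hence the cycle is unique. By Lemma 7, $p'(\lambda)=\partial_\lambda\Pi/(1-e^D)>0$.

For $a\ge2\sqrt\varepsilon$ the last claim follows from Lemmas 2(a) and 3. Let $a<2\sqrt\varepsilon$, and suppose $p(\lambda)\ge p_0\in(0,1)$ as $\lambda\downarrow0$. By (F3), at $\lambda=0$ the backward orbit of $(p_0,0)$ crosses $x=0$ with $v>0$. For small $\lambda$ the cycle lies on or above the corresponding backward arc, so $V(0)$ stays away from $0$. This contradicts $V(0)\le C\varepsilon\lambda$.

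*Part 3.* Here $a\ge c_1/2$. Let $\lambda=0$. The lower arc from any $(p,0)$ with $p>0$ crosses into $x<0$, since $r$ increases in $0<x<1$. By (F3), the orbit returns to $x=0$ with $v>0$. By Lemmas 2(a) and 3, $\Pi(\cdot,0)$ maps $(0,\infty)$ continuously into $(1,C]$. So there is a cycle, and by Lemma 5 it is unique, hyperbolic and attracting.

For $\lambda<0$, cycles avoid the positively invariant ellipse $r<\sqrt\varepsilon|\lambda|$, which lies in $x<0$. The orbit through a limit of fixed points of $\Pi$ therefore cannot tend to the equilibrium, so it is again a cycle. Thus the fixed points of $\Pi$ form a compact set over each compact interval of negative $\lambda$.

By Lemmas 7 and 8, each fixed point is hyperbolic or a nondegenerate fold. At a fold, an inner repelling cycle and an outer attracting cycle are *created* as $\lambda$ increases. So the number $\mathcal N(\lambda)$ of cycles, counted with multiplicity, is finite and changes only by increasing by two at each fold. It is zero for $\lambda<-C\sqrt\varepsilon$.

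Now let $\lambda<0$ be close to $0$. The map $\Pi$ is $C^1$ near $[1/2,C]\times\{0\}$, so there is exactly one cycle with $p\ge1/2$, and it is hyperbolic. All cycles with $p\le1/2$ have $D>0$, so there is at most one of them. Since $\mathcal N$ is even, $\mathcal N=2$. Hence there is exactly one fold, and we call its parameter $\lambda_*$. ∎

## 5. The model equation and the proof of Theorem C

For $\alpha,\nu\ge0$, let $n$ be the solution of
$$n'=\alpha+\nu\xi+(1-\xi)/n,\qquad n(0)=0,\tag{12}$$
that is positive on $(0,1]$. Put $N(\alpha,\nu)=n(1)$. Since $n^2+(1-\xi)^2$ is nondecreasing, $N\ge1$. The right side of (12) is nonincreasing in $n$. Hence $N$ is Lipschitz and nondecreasing in both variables.

**Lemma 9.** *For $\alpha\ge0$, equation (2) has a unique bounded solution, with a bound uniform in $\alpha$ and in bounded $\nu$. It depends continuously on $(\alpha,\nu)$, and $R$ is strictly decreasing in $\nu$.*

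*The function $P(\alpha)=\sqrt{2R(\alpha,0)}$ is positive for $\alpha<2$ and zero for $\alpha\ge2$. For $\alpha<2$, the zero $\Lambda=\Lambda(\alpha)$ exists, lies in $(0,2-\alpha)$, and satisfies*
$$\Lambda\,N(\alpha,\Lambda)=P(\alpha+\Lambda).\tag{13}$$

*Proof.* The right side of (2) is nondecreasing in $W$, so backward solutions are unique and ordered. For large $j$, the backward solution with $W(j)=0$ satisfies $0\le W\le2$ on $[|\nu|+1,j]$. It remains bounded on $[0,|\nu|+1]$, because $-W'\le X-\nu$, with equality where $W<0$. As $j\to\infty$ these solutions increase to a bounded solution.

Every bounded solution is positive where $X>\nu$, since otherwise it would tend to $-\infty$. In particular $R(\alpha,0)\ge0$. The difference $\Delta=W_2-W_1$ of two bounded solutions satisfies
$$\Delta'=k\Delta+g,\qquad g=(\alpha_2-\alpha_1)\sqrt{2(W_1)_+}+\nu_2-\nu_1,$$
where $k\ge0$, and $k\ge1$ for large $X$. Boundedness forces $|\Delta|\le C\sup|g|$. It also forces $\Delta<0$ when $g$ is a positive constant. This proves uniqueness, continuity and monotonicity.

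For $\nu=0$, the function $S_\alpha=\sqrt{2W}$ solves $S'=\alpha+X-X/S$. This is (3) with $\varepsilon=1$. If $\alpha<2$, (F3) gives $P(\alpha)>0$. If $\alpha\ge2$, Lemma 1(b) and boundedness give $S_\alpha\le X$, so $P(\alpha)=0$.

For $\alpha<2$, equation (13) has a root $\Lambda\in(0,2-\alpha)$ by continuity. Join $\Lambda n(X/\Lambda)$ on $[0,\Lambda]$ to $S_{\alpha+\Lambda}(X-\Lambda)$ on $[\Lambda,\infty)$. Half the square of this function is a bounded solution of (2) with $\nu=\Lambda$, and it vanishes at $0$. ∎

**Proof of Theorem C.** Let $\varphi_t$ be the flow of $\dot X=S$, $\dot S=(\gamma+X)S-X$, and let $A_\gamma$ be its linear part. For $\gamma$ near $2$, both eigenvalues have real part near $1$. On a small complex ball independent of $\gamma$,
$$\bigl|\tfrac d{dt}\bigl(e^{tA_\gamma}\varphi_{-t}(z)\bigr)\bigr|\le Ce^{1.1t}e^{-1.8t}|z|^2 .$$
So Poincaré's linearizing map $G_\gamma=\lim_{t\to\infty}e^{tA_\gamma}\varphi_{-t}$ is analytic in $z$ and continuous in $\gamma$. It satisfies $G_\gamma(z)=z+O(|z|^2)$ uniformly.

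Let $\gamma=2$. The preimage under $G_2$ of the eigenline $S=X$ is an invariant curve. Substitution shows that it is $S=X+X^2+O(X^3)$. The graph of $S_2$ is tangent to the eigenline, and it lies strictly below this curve because $S_2\le X$. So for a small fixed $X_0>0$, the point $G_2(X_0,S_2(X_0))$ lies in $\{0<S<X\}$. Along its forward linear orbit, $s=S/X$ obeys $\dot s=-(1-s)^2$. That orbit therefore crosses the $X$-axis transversally at a point $(K_*,0)$ with $K_*>0$.

For $\gamma\uparrow2$, the linear orbit of $G_\gamma(X_0,S_\gamma(X_0))$ then crosses at $(K_\gamma,0)$, with $K_\gamma\to K_*$. Put $\rho(\gamma)=\exp(-\pi\gamma/\sqrt{4-\gamma^2})$. Half a turn earlier this orbit is at $(-K_\gamma\rho(\gamma),0)$. In between, it crosses the $S$-axis at height $N(\gamma,0)K_\gamma\rho(\gamma)$.

On the other hand, the image under $G_\gamma$ of the graph of $S_\gamma$ over $[0,X_0]$ stays within a small angle of the first quadrant. It ends at $(0,P(\gamma))+O(P(\gamma)^2)$, and $P(\gamma)\to0$. So the same crossing height is $P(\gamma)(1+o(1))$, and
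$$P(\gamma)\sim N(2,0)K_*\rho(\gamma).$$
By (13), $\Lambda\sim K_*\rho(\alpha+\Lambda)$. Also $\Lambda\le C\rho(\alpha)=o((2-\alpha)^{3/2})$, which implies $\rho(\alpha+\Lambda)\sim\rho(\alpha)$. ∎

## 6. Proof of Theorem B

Consider a $\delta$-canard. If $\lambda\ge0$, Lemma 3 with $x_1=0$ and (F1) force $f(\lambda+)<2\sqrt\varepsilon$. Together with the proof of Theorem A(2), this excludes canards when $\min(a,b)\ge2\sqrt\varepsilon$. With Lemma 2(c), it also shows that $|\lambda|\le C\sqrt\varepsilon$.

Choose $\eta$ so small that $F(3\eta)\le\delta/2$ for all $F\in\mathcal F$. This excludes the fast case of Lemma 4. After shrinking $\eta$, Lemmas 1(a) and 2(b) give
$$0<V\le C\varepsilon\quad\text{on }[-\eta,\eta].\tag{14}$$
In particular, a $\delta$-canard does follow the repelling branch for time at least $c/\varepsilon$.

### Part 1: existence

The function $w=V^2/2$ solves $w'=f\sqrt{2w_+}-\varepsilon u$. This equation has unique forward solutions in $x<0$ and unique backward solutions in $0<x<1$, even through $w=0$.

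Fix $p$ with $F(p)\ge\delta$, and let $|\lambda|\le M\sqrt\varepsilon$. The lower arc from $(p,0)$ ends at some $q\le-c$. Let $w^-$ be the forward solution with $w^-(q)=0$. Let $w^+$ be given by the backward orbit of $(p,0)$, continued to $x=0$ by the equation. Both $w^\pm(0)$ are continuous in $\lambda$.

The sign of $w'$ on $\{w\le0\}$ gives the following.

- If $\lambda>0$ then $w^-(0)>0$, and if $\lambda<0$ then $w^+(0)>0$.
- If $w^\pm(0)>0$, then $w^\pm$ is positive between $0$ and its starting point.

At $\lambda=0$, at least one of $w^\pm(0)$ is positive, by (F3).

Take $M$ large. At $\lambda=-M\sqrt\varepsilon$, Lemma 1(a) gives $w^-(0)\le C\varepsilon^2-M^2\varepsilon^2/2<0$, with $C$ independent of $M$. At $\lambda=M\sqrt\varepsilon$ we have $w^+(0)\le0$, since otherwise Lemma 3 would give $F(p)\le C\sqrt\varepsilon$. Hence $w^-(0)=w^+(0)$ for some intermediate $\lambda$. The common value is positive, so the arcs close up to a cycle. ∎

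### Part 2: relative estimates

Near the threshold, $\lambda$ can be much smaller than $e^{-c/\varepsilon}$, so absolute estimates do not suffice. We compare solutions by rescaling them.

**Lemma 10.** *Fix $\eta>0$. For $i=1,2$, let $0<V_i\le C\varepsilon$ solve $V_i'=f_i(u)-\varepsilon u/V_i$ on $0\le u\le2\eta$. Suppose that, for some $\sigma\in[0,C]$,*
$$f_i\le C(\sqrt\varepsilon+u),\qquad f_1'\ge c,\qquad f_2\ge f_1-\sigma u(\sqrt\varepsilon+u).$$
*Then $V_2(0)\le(1+C'\sigma\sqrt\varepsilon+e^{-c'/\varepsilon})V_1(0)$.*

*Proof.* Put $\tau=C'\sigma\sqrt\varepsilon+e^{-c'/\varepsilon}$. The function $\hat V(u)=(1+\tau)V_1(u/(1+\tau))$ solves the equation with coefficient $f_1(u/(1+\tau))\le f_1(u)-c\tau u$. So $\Delta=V_2-\hat V$ satisfies
$$\Delta'\ge k\Delta+u\bigl(c\tau-\sigma(\sqrt\varepsilon+u)\bigr),\qquad k=\frac{\varepsilon u}{V_2\hat V}.$$
Suppose $\Delta(0)\ge0$. For large $C'$ it follows that $\Delta(\sqrt\varepsilon)\ge0$.

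Lemma 1(c), with $M$ a large multiple of $u$, gives $V_i\ge c\varepsilon$ on $[\sqrt\varepsilon/2,\eta]$. Hence $cu/\varepsilon\le k\le Cu/\varepsilon$ on $[\sqrt\varepsilon,\eta]$. With $\Phi=\int_{\sqrt\varepsilon}^uk$,
$$C\varepsilon e^{-c/\varepsilon}\ge\Delta(\eta)e^{-\Phi(\eta)}\ge\int_{\sqrt\varepsilon}^\eta(c\tau u-2\sigma u^2)e^{-\Phi}du\ge c\tau\varepsilon-C\sigma\varepsilon^{3/2}.$$
This is false when $C'$ is large and $c'$ is small. ∎

Fix $\theta,M>0$ and $0<\eta\le c_2/3$, and let $a<2\sqrt\varepsilon$. Call $\lambda\in(0,M\sqrt\varepsilon]$ *tight* if (3) has a positive solution $V$ on $[-\theta\lambda,3\eta]$ with
$$V\le M\varepsilon\lambda\ \text{ on }[-\theta\lambda,0],\qquad V\le M\varepsilon\ \text{ on }[0,3\eta].$$

**Proposition 11.** *Every tight $\lambda$ equals $\sqrt\varepsilon\,\Lambda(\alpha)\kappa_+^{-1}(1+O(\sqrt\varepsilon))$. The ratio of two tight values is $1+O(e^{-c/\varepsilon})$.*

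*Proof.* The function $n(\xi)=V(\lambda\xi)/(\sqrt\varepsilon\lambda)$ satisfies
$$n'=f(\lambda\xi)/\sqrt\varepsilon+(1-\xi)/n,\qquad n\le M\sqrt\varepsilon\ \text{ on }[-\theta,0],\qquad n(1)\ge1.\tag{15}$$

*Position.* Put
$$\kappa=\frac{f(\lambda)-a}{\lambda}=\kappa_++O(\sqrt\varepsilon),\qquad \nu=\frac{\kappa\lambda}{\sqrt\varepsilon},\qquad \gamma=\alpha+\nu=\frac{f(\lambda)}{\sqrt\varepsilon}.$$
Then $\gamma<2$, since otherwise Lemma 1(b) would give $V>\sqrt\varepsilon u$ up to $x=3\eta$.

The function $(\varepsilon/\kappa)S_\gamma(\kappa u/\sqrt\varepsilon)$ solves (3) with coefficient $f(\lambda)+\kappa u$. This coefficient differs from $f(\lambda+u)$ by $O(u(\sqrt\varepsilon+u))$. Lemma 10, applied in both directions, gives
$$V(\lambda)=(\varepsilon/\kappa)P(\gamma)\bigl(1+O(\sqrt\varepsilon)\bigr).$$

On $[0,1]$, the equations and the initial values in (12) and (15) differ by $O(\sqrt\varepsilon)$. Their right sides are nonincreasing in $n$, so $n(1)=N(\alpha,\nu)+O(\sqrt\varepsilon)$. Since $V(\lambda)=(\varepsilon/\kappa)\,\nu\, n(1)$,
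$$\frac{\nu N(\alpha,\nu)}{P(\alpha+\nu)}=1+O(\sqrt\varepsilon).$$
The quotient $N(\alpha,\nu)/P(\alpha+\nu)$ is nondecreasing in $\nu$. By (13) it equals $1/\Lambda$ at $\nu=\Lambda$. So $\nu/\Lambda$ lies between $1$ and the left side above. This proves the formula.

*Width.* Let $\lambda_1<\lambda_2$ be tight. Lemma 10 with $f_i(u)=f(\lambda_i+u)$ and $\sigma=0$ gives
$$\frac{n_2(1)}{n_1(1)}\le\frac{\lambda_1}{\lambda_2}\bigl(1+e^{-c/\varepsilon}\bigr).$$
The difference $\Delta=n_2-n_1$ satisfies
$$\Delta'=\frac{f(\lambda_2\xi)-f(\lambda_1\xi)}{\sqrt\varepsilon}-\frac{1-\xi}{n_1n_2}\,\Delta.$$
On $[-\theta,0]$ the forcing is $O((\lambda_2-\lambda_1)/\sqrt\varepsilon)$ and the damping is at least $c/\varepsilon$. On $[0,1]$ both are nonnegative. Therefore
$$\Delta(1)\ge-|\Delta(0)|\ge-C\sqrt\varepsilon(\lambda_2-\lambda_1)-e^{-c/\varepsilon}.$$
Since $n_1(1)\ge1$, the two estimates give $(1-\lambda_1/\lambda_2)(1-C\sqrt\varepsilon\lambda_2)\le2e^{-c/\varepsilon}$. ∎

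Now assume $a+b\ge c_1$.

If $a<2\sqrt\varepsilon$, every $\lambda\in E$ is positive by Theorem A(2). It is tight, for suitable fixed $\theta,M,\eta$, by (14) and Lemma 6(a).

If $b<2\sqrt\varepsilon$, every $\lambda\in E$ is negative. Its mirror image is tight by (14) and the slow case of Lemma 4. The mirror image of $\lambda_*$ is tight by Lemmas 8, 1(a) and 2(b).

Proposition 11 uses only the behaviour of $f$ near $0$, so it applies in both cases. This proves Part 2. ∎

### Part 3: small corners

Here $\kappa_\pm\ge c$. By Lemma 9, $R(\alpha,\nu)$ is positive for $\nu<0$ and negative for $\nu\ge2$. By monotonicity, $\ell$ therefore exists, is unique, and is $O(1)$. The common value in its defining equation is positive; for $\ell=0$ this uses $\min(\alpha,\beta)<2$.

Define $\tilde V^2/2$ to be
$$\frac{\varepsilon^2}{\kappa_+^2}W\Bigl(\frac{\kappa_+x}{\sqrt\varepsilon};\alpha,\kappa_+\ell\Bigr)\ \ (x\ge0),\qquad \frac{\varepsilon^2}{\kappa_-^2}W\Bigl(-\frac{\kappa_-x}{\sqrt\varepsilon};\beta,-\kappa_-\ell\Bigr)\ \ (x\le0).$$
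As in Part 1, positivity at $0$ gives positivity everywhere, so $0<\tilde V\le C\varepsilon$. The function $\tilde V$ solves (3) with parameter $\tilde\lambda=\sqrt\varepsilon\,\ell$. Its coefficient is $\tilde f=a+\kappa_+x$ for $x>0$ and $\tilde f=-b+\kappa_-x$ for $x<0$.

Let $(V,\lambda)$ be a $\delta$-canard. Let $(\tilde V,\tilde\lambda,\tilde f)$ be either this model, with $\sigma=1$, or another $\delta$-canard, with $\tilde f=f$ and $\sigma=0$. Then $|f-\tilde f|\le C\sigma x^2$ on $[-\eta,\eta]$. The difference $\Delta=(V^2-\tilde V^2)/2$ satisfies
$$\Delta'=k\Delta+(f-\tilde f)\tilde V+\varepsilon(\lambda-\tilde\lambda),\qquad k=\frac{2f}{V+\tilde V}.$$
By (14) and (H), $xk\ge cx^2/\varepsilon$. Put $\Phi=\int_0^xk$ and $I=\int_{-\eta}^\eta e^{-\Phi}dx$. Integration by parts gives
$$\int_{-\eta}^\eta x^2e^{-\Phi}dx\le C\varepsilon\int_{-\eta}^\eta x\Phi'e^{-\Phi}dx\le C\varepsilon I.$$
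Integrating $(\Delta e^{-\Phi})'$ over $[-\eta,\eta]$, we obtain, for a fixed $c_3>0$,
$$|\lambda-\tilde\lambda|\le C\sigma\varepsilon+e^{-c_3/\varepsilon}/I.\tag{16}$$

Let $m=\max(|\lambda|,|\tilde\lambda|)$. If $m\le e^{-c_3/(2\varepsilon)}$, then $|\lambda-\tilde\lambda|\le2m$ is exponentially small. Otherwise, Lemma 1(c) or its mirror image gives $V+\tilde V\ge c\varepsilon m$ on $[0,\eta/2]$ or on $[-\eta/2,0]$. There $|k|\le C/(\varepsilon m)$, so $I\ge c\varepsilon m$, and the last term of (16) is exponentially small.

In both cases $|\lambda-\tilde\lambda|\le C\sigma\varepsilon+e^{-c/\varepsilon}$. Taking $\sigma=1$ gives the position, and taking $\sigma=0$ gives the width. ∎

## References

1. A. Roberts, P. Glendinning, *Canard-like phenomena in piecewise-smooth Van der Pol systems*, Chaos 24 (2014); arXiv:1311.5192.
2. A. Roberts, *Canard explosion and relaxation oscillation in planar, piecewise-smooth, continuous systems*, SIAM J. Appl. Dyn. Syst. 15 (2016); arXiv:1412.0263.
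3. D. J. W. Simpson, J. D. Meiss, *Andronov–Hopf bifurcations in planar, piecewise-smooth, continuous flows*, Phys. Lett. A 371 (2007).
4. D. J. W. Simpson, *Twenty Hopf-like bifurcations in piecewise-smooth dynamical systems*, Phys. Rep. 970 (2022); arXiv:1905.01329.
5. M. Desroches, E. Freire, S. J. Hogan, E. Ponce, P. Thota, *Canards in piecewise-linear systems: explosions and super-explosions*, Proc. R. Soc. A 469 (2013).
6. V. Carmona, S. Fernández-García, A. E. Teruel, *Saddle-node canard cycles in planar piecewise linear differential systems*, arXiv:2003.14112.
7. F. Dumortier, R. Roussarie, *Canard cycles and center manifolds*, Mem. Amer. Math. Soc. 121, no. 577 (1996).
8. M. Krupa, P. Szmolyan, *Relaxation oscillation and canard explosion*, J. Differential Equations 174 (2001).
9. P. De Maesschalck, F. Dumortier, R. Roussarie, *Canard Cycles: From Birth to Transition*, Springer, 2021.
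10. *Slow–fast quintic Liénard systems admit at most 2 limit cycles*, arXiv:2610.13080 (2026).
11. Zhang Zhifen, Ding Tongren, Huang Wenzao, Dong Zhenxi, *Qualitative Theory of Differential Equations*, Transl. Math. Monographs 101, Amer. Math. Soc., 1992.
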